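\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Gd}{\check G}
\newcommand{\Td}{\check T}
\newcommand{\Bd}{\check B}
\newcommand{\Jd}{\check J}
\newcommand{\Pd}{\check P}
\newcommand{\jd}{\check\jmath}
\newcommand{\gd}{\check{\mathfrak g}}
\newcommand{\td}{\check{\mathfrak t}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\QCoh}{\mathrm{QCoh}}
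\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Dmod}{\mathscr D_\lambda\text{-}\mathrm{mod}}

\title[Ramified Geometric Langlands Correspondence]{Ramified Geometric Langlands Correspondence for Semisimple Groups in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a semisimple group in characteristic $p$ greater than twice the Coxeter number, and let $D$ be an effective divisor on a smooth projective curve. We prove the generic geometric Langlands correspondence with ramification along $D$. Over a dense open subset of the Hitchin base, twisted crystalline $\mathscr D$-modules on the stack of $G$-bundles with a Borel reduction along $D$ are derived equivalent to quasi-coherent sheaves on a stack of meromorphic connections for the dual group. At the simple points of $D$ the exponents are arbitrary, so nilpotent and resonant residues are allowed. At the multiple points the connections are irregular, with regular semisimple leading term.
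\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth projective curve, and let $G$ be a semisimple group with Langlands dual $\Gd$. The geometric Langlands correspondence relates $\mathscr D$-modules on the stack of $G$-bundles to quasi-coherent sheaves on the stack of $\Gd$-local systems. In positive characteristic, crystalline differential operators form an Azumaya algebra on the Frobenius twist of the cotangent bundle \cite{BMR}, and both sides live over a Hitchin base. Bezrukavnikov--Braverman used this to prove the correspondence for $GL_n$ over the locus of smooth spectral curves \cite{BB}. Groechenig extended it to integral spectral curves \cite{Gr}, and Nevins and Travkin obtained mirabolic and quantum versions \cite{Ne,Tr}. Chen--Zhu proved it for every semisimple group, over the locus where the Hitchin invariant is transversal to the discriminant \cite{CZ17}.

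In the ramified correspondence the connections have poles and the bundles carry level structures; see \cite{Fr} for the tame case and \cite{Wi} for the wild case. In positive characteristic, Shen proved the tame case for $GL_n$ with nilpotent residues, by means of spectral curves \cite{Sh24}. Logarithmic nonabelian Hodge theory has since been developed much further \cite{LS,dCHZ,Ba,Sh26}. To our knowledge, however, the following question has remained open: \emph{does the equivalence of Chen--Zhu hold in the presence of ramification, for an arbitrary semisimple group?} In this paper we answer it for Borel level structures, with arbitrary tame exponents and also with irregular poles. There are two obstacles.
\begin{enumerate}
\item For nilpotent residues and rank at least two, every cameral curve is singular. The Hitchin fibers in question therefore all lie outside the locus covered by the duality theorems of \cite{DP,CZ17}. (See \cite{Li} for Poincar\'e bundles attached to integral cameral curves, and \cite{WWW} for parabolic duality in types $B$ and $C$ over $\mathbb C$.)
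\item If a root takes a nonzero value in $\mathbb F_p$ on the exponent, then the $p$-curvature is not regular at the pole. The usual description of connections by regular centralizers does not apply.
\end{enumerate}

\subsection{Main Results}
We work over an algebraically closed field of characteristic $p>2h$, where $h$ is the largest Coxeter number of a simple factor of $G$. Let $g$ be the genus of $X$, and let $D$ be an effective divisor with $2g-2+\deg D\ge3$. An \emph{exponent} $\lambda$ is a polar part along $D$ with values in the Cartan subalgebra of $\Gd$. We require its leading coefficient to be regular at the multiple points of $D$, and impose nothing at the simple points. It determines an affine subspace $\cA_\lambda$ of the Hitchin base of the Frobenius twist $X'$. Let $\cA^0_\lambda\subseteq\cA_\lambda$ be the open subset where the cameral curve is integral and Ng\^o's invariant $\delta$ vanishes.

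\subsubsection{Local Case}
We first classify connections on a formal disc with coordinate $z$. Put $t=z^p$, and let $\Jd$ be the regular centralizer of $\Gd$.

\begin{thm*}[Theorem \ref{local}]
Let $R$ be an Artinian local ring, and let $(a,\lambda)$ be an $R$-point of the family of the spaces $\cA^0_\lambda$. The connections over $R[[z]]$ with Borel level structure, exponent $\lambda$ and $p$-curvature invariant $a$ form a nonempty connected groupoid, with automorphism group $\Jd_a(R[[t]])$.
\end{thm*}

This removes the second obstacle. The proof uses the standard form of logarithmic connections, and the parahoric group attached to the rational part of the residue, from Li--Sun \cite[\S4]{LS}. Their standard form goes back to Boalch \cite{Bo} in characteristic zero.

\subsubsection{Global Case}
Let $\Loc^0_\lambda$ be the stack of $\Gd$-connections with Borel level structure along $D$ and exponent $\lambda$, whose $p$-curvature invariant lies in $\cA^0_\lambda$. Let $\Dmod(\Bun_B)^0$ be the category of $\lambda$-twisted $\mathscr D$-modules on the stack of $G$-bundles with a Borel reduction along $D$, localized to $\cA^0_\lambda$.

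\begin{thm*}[Theorem \ref{main}]
For every exponent $\lambda$, the subset $\cA^0_\lambda$ is dense in $\cA_\lambda$, and there is an equivalence
\[
\Phi_\lambda:\ \mathbf D^b(\QCoh(\Loc^0_\lambda))\xrightarrow{\ \sim\ }\mathbf D^b(\Dmod(\Bun_B)^0),
\]
linear over $\cA_\lambda^0$. It takes tensor product with the eigenlines of the $p$-curvature to the Hecke translations along the cameral curve.
\end{thm*}

We call this the \emph{ramified geometric Langlands correspondence}. For $D$ reduced and $\lambda=0$, it is the Iwahori case with nilpotent residues. For $D=0$, $g\ge3$ and $p>2h$, it enlarges the open subset treated in \cite{CZ17} by admitting singular cameral curves with $\delta=0$.

We avoid the first obstacle by letting $\lambda$ vary. Over the generic point of the resulting family the cameral curve is smooth, and the classical duality of Chen--Zhu applies. As in \cite{BB,CZ17}, the Azumaya algebra is multiplicative there, and the problem is to identify its torsor of splittings with the stack of connections. We show that the difference of the two torsors is killed both by $p$ and by the order of the Weyl group. The resulting kernel then extends to all exponents.

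Like its predecessors, the theorem concerns an open subset of the Hitchin base. We do not treat other parabolic levels, which Shen allows for $GL_n$. Our Hecke property is the abelianized one: we do not construct Hecke functors for arbitrary representations of $\Gd$ (cf.\ \cite[\S1.3]{CZ17}).

\subsection{Structure of the Paper}
In \S\ref{pre} we collect the facts we need about Hitchin fibers and define the two sides of the correspondence. In \S\ref{loc} we treat the formal disc. In \S\ref{glob} we show that the connections form a torsor (Theorem \ref{torsor}), construct the kernel over the generic point (Proposition \ref{generic}), and prove the correspondence (Theorem \ref{main}).

\section{Preliminaries}\label{pre}
Let $k$ be algebraically closed of characteristic $p>2h$. Fix a Borel subgroup $B=TU$ of $G$, the dual groups $\Td\subset\Bd\subset\Gd$, and the Weyl group $W$. The orders of $W$, $Z(G)$ and $\pi_1(G)$ are prime to $p$. We have $\td=\mathfrak t^*$, so there are characteristic maps $\chi$ from both $\mathfrak g^*$ and $\gd$ to $\mathfrak c=\td/\!/W$. A nondegenerate invariant form identifies $\mathfrak g^*$ with $\mathfrak g$. All groups are defined over $\mathbb F_p$, and we identify them with their Frobenius twists.

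Let $F:X\to X'$ be the relative Frobenius. Write $D=\sum n_xx$, and put $D'=\sum n_xx'$ and $L=\omega_{X'}(D')$. We assume $\deg L=2g-2+\deg D\ge3$.

\subsection*{\textbf{Exponents}}
Let $z$ be a coordinate at $x$, and let $t=z^p$. An element $\lambda\in\td\otimes H^0(\omega_X(D)|_D)$ has components
\[
\lambda_x=\sum_{0\le m<n_x}\lambda_{x,m}z^{-m}\frac{dz}{z}.
\]
We call $\lambda$ an \emph{exponent} if $\lambda_{x,n_x-1}$ is regular whenever $n_x\ge2$. The exponents form an open subset $\Lambda$ of a vector space. The $p$-curvature of $d+\lambda_x$ has polar part
\[
\kappa_x=\sum_{0\le m<n_x}\bigl(\lambda_{x,m}^{[p]}-\lambda_{x,pm}\bigr)t^{-m}\frac{dt}{t},
\]
where $\lambda_{x,j}=0$ for $j\ge n_x$. This defines $\kappa=\kappa(\lambda)\in\td\otimes H^0(L|_{D'})$. If $n_x\ge2$, the leading coefficient of $\kappa_x$ is regular. If $n_x=1$, we regard $\lambda_x$ and $\kappa_x=\lambda_x^{[p]}-\lambda_x$ as elements of $\td$.

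\subsection*{\textbf{Regular Centralizers and Hitchin Fibers}}
Let $\cA=\Gamma(X',\mathfrak c_L)$ be the Hitchin base. For $a\in\cA$, let $\pi:Y_a\to X'$ be the cameral curve, with tautological section $\theta$ of $\td\otimes L$. Let $J_a$ and $\Jd_a$ be the regular centralizers of $G$ and $\Gd$. Their torsors form Picard stacks $P$ and $\Pd$ over $\cA$. We use the following facts from \cite{DG} and \cite[\S2]{Ngo}, for $G$ and for $\Gd$.
\begin{enumerate}
\item[(J1)] The group $J$ maps canonically to the centralizer of any element $\phi$ of the Lie algebra, and the image lies in every Borel subgroup whose Lie algebra contains $\phi$. The map is an isomorphism if $\phi$ is regular, and the regular elements with a given invariant form a $J$-gerbe.
\item[(J2)] Over any base, the Borel subalgebras containing a regular element $\phi$ correspond to the lifts of $\chi(\phi)$ to the Cartan subalgebra.
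\item[(J3)] $J_a$ is the subgroup of $(\pi_*T)^W$ on which each root $\alpha$ equals $1$ along the divisor $s_\alpha\theta=\theta$. The inclusion and the norm give $j:P_a\to\Bun_T(Y_a)$ and $\Nm:\Bun_T(Y_a)\to P_a$, with $\Nm\circ j=|W|$ and $j\circ\Nm=\sum_{w\in W}w$.
\end{enumerate}
The corresponding map for $\Gd$ is denoted by $\jd$.

Suppose that $a$ is generically regular. Then $\delta(a)=\sum_x\delta_x(a)$, where $\delta_x(a)$ is the dimension of the affine Springer fiber at $x$. If $w_x\in W$ is the local monodromy of $Y_a$, then by \cite[\S3.7]{Ngo}
\begin{equation}\label{delta}
2\delta_x(a)=\operatorname{val}_x(\operatorname{disc}a)-\operatorname{rank}(1-w_x).
\end{equation}
Let $\cA^0\subseteq\cA$ be the set where $Y_a$ is integral and $\delta(a)=0$. It is the same for $G$ and $\Gd$.

\begin{prop}\label{fibers}
The set $\cA^0$ is open. Over $\cA^0$ the following statements hold for $G$, and likewise for $\Gd$.
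\begin{enumerate}
\item On a formal disc in $X'$, every Higgs field with invariant $a$ is regular.
\item $P$ is smooth, its points have automorphism group $Z(G)$, and the topological type identifies $\pi_0(P_a)$ with $\pi_1(G)$. The neutral component is a $Z(G)$-gerbe over an abelian scheme $\underline P$.
\item The stack $\Higgs_G$ of $L$-twisted Higgs bundles is a $P$-torsor.
\end{enumerate}
\end{prop}

\begin{proof}
Geometric integrality is an open condition, and $\delta$ is upper semicontinuous \cite[\S5.6]{Ngo}. An affine Springer fiber of dimension zero consists of regular points \cite[\S3.7]{Ngo}, which gives (1). Statement (3) follows from (1) and (J1) by the gluing argument in the proof of Theorem \ref{torsor} below.

The monodromy group of $Y_a$ is $W$, and every reflection has a fixed point since $\deg L>0$. Smoothness and the fiberwise assertions of (2) are then \cite[\S4.3, \S\S4.8--4.11]{Ngo}. That paper takes $L$ to be a square of degree $>2g$, which is not needed for these statements.

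It remains to show that $P$ is separated, since $\underline P$ is then smooth and separated with proper connected fibers, hence proper. Let $Q$ be a $J$-torsor over a discrete valuation ring, and let $q$ be a section over the generic fiber. It gives a $W$-invariant section of the $T$-bundle $j(Q)$ on the generic cameral curve. The special cameral curve is integral, so $q$ has an order along it, which lies in $X_*(T)^W=0$. The total cameral curve is Cohen--Macaulay, so $q$ extends as a section of $j(Q)$. The conditions in (J3) concern functions with values $\pm1$ on divisors that are flat over the base, so they persist. Hence $q$ extends to a section of $Q$.
\end{proof}

When $Y_a$ is smooth, each $\mu\in X_*(T)=X^*(\Td)$ gives an Abel--Jacobi map $\AJ_\mu:Y_a\to P_a$, $y\mapsto\Nm(\mathcal O(y)^\mu)$. Write $P^\vee=\mathrm{Hom}(P,B\Gm)$.

\begin{thm}[{\cite[Theorem 1.2.1 and \S3]{CZ17}}]\label{CZ}
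Over the locus where $a$ is transversal to the discriminant, there is an isomorphism of Picard stacks $P^\vee\cong\Pd$. If a multiplicative line bundle $\mathcal L$ on $P$ corresponds to $Q\in\Pd$, then the line bundle $\jd(Q)_\mu$ associated with $\jd(Q)$ and $\mu$ is naturally $\AJ_\mu^*\mathcal L$.
\end{thm}

\subsection*{\textbf{The Family of Hitchin Bases}}
Put
\[
S=\{(a,\lambda)\in\cA^0\times\Lambda\ :\ a|_{D'}=\chi(\kappa(\lambda))\}.
\]
Let $\cA_\lambda\subseteq\cA$ be defined by the same equation for fixed $\lambda$, so that the fiber of $S$ over $\lambda$ is $\cA_\lambda^0=\cA_\lambda\cap\cA^0$. From now on $P$, $\Pd$ and the cameral curve $Y$ are pulled back to $S$.

\begin{lem}\label{base}
For every $\lambda\in\Lambda$, the set $\cA^0_\lambda$ is dense in the affine space $\cA_\lambda$. The scheme $S$ is a dense open subset of an affine space. Over its function field $K$, the invariant $a$ is transversal to the discriminant and is regular along $D'$.
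\end{lem}

\begin{proof}
We have $\cA=\bigoplus H^0(L^{d_i})$ with all $d_i\ge2$. Since $(d_i-1)\deg L>2$, restriction from $\cA$ to $D'+E$ is surjective for every effective divisor $E$ of degree at most two. Taking $E=0$, we see that $S$ is open in a trivial affine space bundle over $\Lambda$.

Fix $\lambda$, and let $a\in\cA_\lambda$ be general. At a point $y\notin D'$, the $1$-jet of $a$ is unconstrained, and the jets that are not transversal to the discriminant have codimension at least two. Hence $a$ is transversal on $X'\setminus D'$, and $\delta_y(a)=0$ there by \eqref{delta}. At a multiple point of $D'$, the value of $a$ is regular.

Let $x$ be a simple point. Near $\chi(\kappa_x)$, the space $\mathfrak c$ is \'etale locally the Chevalley base of the centralizer of $\kappa_x$. Consider a simple factor of this centralizer, of rank $r$ and Coxeter number $e$. Its basic invariants vanish at $x$, and the one of degree $e$ has a simple zero because the derivative of $a$ is general. Rescaling by $t^{1/e}$ shows that the corresponding component of $\theta$ is $t^{1/e}v+\cdots$, where only the invariant of degree $e$ is nonzero at $v$. Such a $v$ is a regular eigenvector of a Coxeter element. So this factor contributes $r$ to the valuation of the discriminant, and its monodromy is a Coxeter element, which has no fixed vector. By \eqref{delta}, $\delta_x(a)=0$.

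Finally we prove that $Y_a$ is integral. The evaluation map from $\cA_\lambda\times(X'\setminus D')$ to $\mathfrak c_L|_{X'\setminus D'}$ is an affine space bundle. So the universal cameral cover of its source is irreducible, and the geometric monodromy group of a general $Y_a$ is normal in $W$. The preimage of each component of the discriminant is an irreducible divisor. It dominates $\cA_\lambda$, because the values of $a$ at two points are independent. Thus the monodromy group contains a reflection from each conjugacy class, and equals $W$.

For the last assertion, observe that $\kappa$ is regular for general $\lambda$.
\end{proof}

Let $Y^\circ\subset Y$ be the open subset that lies over $X'\setminus D'$ and on which $\theta$ is regular. It is \'etale over $X'\times S$, and has geometrically irreducible fibers over $S$. For $\mu\in X_*(T)$, we regard $\theta_\mu=\langle\theta,\mu\rangle$ as a one-form on $Y^\circ$ by pulling back differentials from $X'$.

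\subsection*{\textbf{Gerbes of One-Forms}}
All one-forms are taken relative to $k$. Let $Z$ be a smooth Deligne--Mumford stack over $k$, and write $Z$ as the Frobenius twist of $Z_0$. For a one-form $\vartheta$ on $Z$, let $\cG(\vartheta)$ be the $\Gm$-gerbe on $Z$ whose sections are line bundles on $Z_0$ with a flat connection of $p$-curvature $\vartheta$. This construction commutes with pullback. Tensor product and Cartier descent give canonical equivalences
\[
\cG(\vartheta_1)\otimes\cG(\vartheta_2)\cong\cG(\vartheta_1+\vartheta_2),\qquad\cG(0)\cong B\Gm.
\]
In particular $\cG(\vartheta)^{\otimes p}$ is canonically trivial. We view the sections of a gerbe $\cG$ as the invertible objects of its category $\QCoh(Z,\cG)$ of twisted sheaves.

Crystalline $\mathscr D$-modules on a smooth variety are the twisted sheaves for the gerbe of the Liouville form on the Frobenius twist of the cotangent bundle. For a smooth stack, this describes the localization to an open smooth Deligne--Mumford part of the cotangent stack; see \cite[\S3]{BB} and \cite[Appendix B]{CZ17}.

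\subsection*{\textbf{Twisted $\mathscr D$-Modules and Connections}}
Let $\Bun_B$ and $\Bun_U$ be the stacks of $G$-bundles on $X$ with a reduction to $B$, respectively $U$, along the subscheme $D$. The second is a torsor over the first under the group $T_D=\mathrm{Maps}(D,T)$. By the residue pairing, $\lambda$ defines an invariant one-form $\omega_\lambda$ on $T_D$. The connection $d+\omega_\lambda$ is multiplicative, and its $p$-curvature is the form $\omega_\kappa$ on $T_{D'}$. A \emph{$\lambda$-twisted $\mathscr D$-module on $\Bun_B$} is a $\mathscr D$-module on $\Bun_U$ that is $T_D$-equivariant against $d+\omega_\lambda$. It is supported on the fiber of the moment map over $\kappa$.

Let $\widetilde\cM\to S$ classify the $G$-bundles on $X'$ with a $U$-reduction along $D'$ and an $L$-twisted Higgs field $\phi$ of invariant $a$, such that $\phi|_{D'}$ lies in $\mathfrak u^\perp$ and projects to $\kappa$. Put $\cM=\widetilde\cM/T_{D'}$. By Proposition \ref{fibers} and (J2), $\cM$ is the pullback of $\Higgs_G$ to $S$, and so is a $P$-torsor.

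The stack $\widetilde\cM$ maps to $T^*\Bun_U'$, and we denote by $\vartheta$ the pullback of the Liouville form. The action of $T_{D'}$ pulls $\vartheta$ back to $\vartheta+\omega_\kappa$. Since $\lambda$ is a function on $S$, the connection $d+\omega_\lambda$ is a multiplicative section of $\cG(\omega_\kappa)$ over $T_{D'}\times S$. It is a descent datum, by which $\cG(\vartheta)$ descends to a gerbe $\cG_\cM$ on $\cM$. The fiber $\cM_\lambda$ is open in the twisted cotangent stack, and the localization of twisted $\mathscr D$-modules to it is the following category.

\begin{defn}
$\Dmod(\Bun_B)^0=\QCoh(\cM_\lambda,\cG_\cM)$.
\end{defn}

\begin{defn}
A \emph{connection with exponent $\lambda$} consists of a $\Gd$-bundle $E$ on $X$, a $\Bd$-reduction along $D$, and a connection $\nabla$ with poles bounded by $D$, whose polar part lies in $\check{\mathfrak b}$ and projects to $\lambda$.
\end{defn}

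The $p$-curvature $\psi$ of such a connection is a horizontal section of $\ad E\otimes F^*L$. Hence $\chi(\psi)$ descends to a point $a\in\cA$, as in \cite[Proposition 3.1]{CZ15}. We have $a|_{D'}=\chi(\kappa)$. At a simple point this holds because $\psi(x)=r^{[p]}-r$, where $r$ is the residue. At a multiple point it follows from the diagonalization in \S\ref{wild}, which works over any base. Let $\Loc^0\to S$ be the stack of connections with $a\in\cA^0$, and let $\Loc^0_\lambda$ be its fiber over $\lambda$.

By (J1), there is a homomorphism $F^*\Jd_a\to\mathrm{Aut}(E)$. It is horizontal, because this can be checked where $a$ is regular, and there $\psi$ locally reduces the connection to $\Td$. It preserves the $\Bd$-reduction, by (J1) at simple points and by diagonalization at multiple points. Twisting by $F^*Q$ with its canonical connection thus defines an action of $Q\in\Pd$ on $\Loc^0$ over $S$, as in \cite{CZ15,LS}.

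\section{Local Correspondence: Connections vs.\ Higgs Fields}\label{loc}
Let $(R,\mathfrak m)$ be an Artinian local $k$-algebra with residue field $k$. Fix $(a,\lambda)\in S(R)$ and any point $x\in X$. Let $\mathcal C_x$ be the groupoid of connections over $R[[z]]$ with exponent $\lambda_x$ and $p$-curvature invariant $a$. For $x\notin D$ these are ordinary connections, and we put $\lambda_x=\kappa_x=0$.

\subsection{Standard Form}
Suppose that $n_x\le1$. Let $I$ be $\Gd(R[[z]])$ if $n_x=0$, and the standard Iwahori subgroup if $n_x=1$. Let $\mathfrak i^+$ be the Lie algebra of its pro-unipotent radical. A connection is an operator $z\partial_z+A$ with $A\in\lambda_x+\mathfrak i^+$, and isomorphisms are gauge transformations in $I$. Let $\lambda_0$ and $\kappa_0$ be the reductions of $\lambda_x$ and $\kappa_x$ modulo $\mathfrak m$. We say that a connection is \emph{in standard form} if it commutes with $\nabla_0=z\partial_z+\lambda_0$.

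\begin{lem}\label{standard}
Every connection is isomorphic to one in standard form. Every gauge transformation between two connections in standard form fixes $\nabla_0$.
\end{lem}

\begin{proof}
The operator $\mathfrak d=z\partial_z+\ad\lambda_0$ acts on $z^m\gd_\alpha$ by the scalar $m+\alpha(\lambda_0)\in k$. Hence $\mathfrak i^+$ is the direct sum of the kernel and the image of $\mathfrak d$. Let $\mathfrak i_j$ be the filtration of $\mathrm{Lie}\,I$ by order in $z$ if $n_x=0$, and by height of affine roots if $n_x=1$. Put $\mathrm{Fil}^s=\sum_{i+j\ge s}\mathfrak m^i\mathfrak i_j$. Then $A-\lambda_0\in\mathrm{Fil}^1$.

For $\xi\in\mathfrak i^+\cap\mathrm{Fil}^s$, a product of elements of the torus and the root groups with leading term $\xi$ changes $A$ by $-\mathfrak d\xi$ modulo $\mathrm{Fil}^{s+1}$. We use this to remove the component of $A$ in the image of $\mathfrak d$, successively for $s=1,2,\dots$. The process converges.

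For the second assertion, take a faithful representation $V$. On $V\otimes R((z))$, the operator $\nabla_0$ is diagonalizable, with finitely many eigenvalues, all in $k$. A connection $\nabla$ in standard form is the sum of $\nabla_0$ and a commuting, topologically nilpotent operator. So the $c$-eigenspace of $\nabla_0$ consists of the vectors $v$ with $(\nabla-c)^mv\to0$. Any isomorphism between two such connections preserves these eigenspaces.
\end{proof}

\subsection{Tame Case}
We keep the assumption $n_x\le1$. Choose an $\mathbb F_p$-linear retraction $k\to\mathbb F_p$. Apply it to $\lambda_0\in X_*(\Td)\otimes k$, and lift the result to a cocharacter $\tau\in X_*(\Td)$, taking $\tau=0$ if $n_x=0$. Put $\sigma=\lambda_0-\tau$. A character that takes a value in $\mathbb F_p$ on $\sigma$ vanishes on $\sigma$. For a root $\alpha$, the conditions $\alpha(\sigma)=0$, $\alpha(\lambda_0)\in\mathbb F_p$ and $\alpha(\kappa_0)=0$ are equivalent. So $\sigma$ and $\kappa_0$ have the same centralizer $H$, a Levi subgroup of $\Gd$. Put
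\[
I'=H(R((t)))\cap z^\tau Iz^{-\tau}.
\]
If $n_x=0$, then $I'=\Gd(R[[t]])$. If $n_x=1$, then $I'$ is the Iwahori subgroup of $H(R((t)))$ attached to the point $(\rho/h-\tau)/p$ of the apartment, which lies on no wall. Here $\rho$ is half the sum of the positive coroots of $\Gd$. Let $\mathfrak i'^+$ be the Lie algebra of the pro-unipotent radical of $I'$.

\begin{lem}\label{descent}
The $p$-curvature, conjugated by $z^\tau$, is an equivalence from $\mathcal C_x$ to the groupoid of Higgs fields $\phi\,\frac{dt}{t}$ with invariant $a$ and $\phi\in\kappa_x+\mathfrak i'^+$, under the adjoint action of $I'$.
\end{lem}

\begin{proof}
Conjugation by $z^\tau$ takes $\nabla_0$ to $z\partial_z+\sigma$. In a representation, an element $\sum g_mz^m$ commutes with this operator exactly when $(m+\ad\sigma)g_m=0$ for all $m$. By the choice of $\sigma$, each nonzero $g_m$ then has $p\mid m$ and $[\sigma,g_m]=0$. So the stabilizer of the operator is $H(R((t)))$, and likewise for Lie algebras. By Lemma \ref{standard}, the groupoid of all connections with exponent $\lambda_x$ is therefore equivalent to that of the operators
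\[
z\partial_z+\varphi,\qquad\varphi\in(\lambda_x-\tau)+\mathfrak i'^+,
\]
under the adjoint action of $I'$.

Since $\varphi$ commutes with $z\partial_z$ and $(z\partial_z)^p=z\partial_z$, the $p$-curvature is $(\varphi^{[p]}-\varphi)\frac{dt}{t}$. Write $\varphi=\sigma+\nu$ with $\nu\in\mathfrak m\td\oplus\mathfrak i'^+$. As $\sigma$ is central in $\mathrm{Lie}\,H$ and $\tau^{[p]}=\tau$, we get
\[
\varphi^{[p]}-\varphi=\kappa_0+\nu^{[p]}-\nu.
\]
The map $\nu\mapsto\nu^{[p]}-\nu$ is an $I'$-equivariant bijection of $\mathfrak m\td\oplus\mathfrak i'^+$, with inverse $\nu\mapsto-\sum_{i\ge0}\nu^{[p^i]}$. (For $GL_n$, this series appears in \cite{Sh26}.) The bijection commutes with the projection to $\td\otimes R$. Hence $\varphi\mapsto\varphi^{[p]}-\varphi$ maps $(\lambda_x-\tau)+\mathfrak i'^+$ bijectively to $\kappa_x+\mathfrak i'^+$.
\end{proof}

\begin{prop}\label{tame}
If $n_x\le1$, then $\mathcal C_x$ is nonempty and connected, with automorphism group $\Jd_a(R[[t]])$.
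\end{prop}

\begin{proof}
If $n_x=0$, then Lemma \ref{descent} identifies $\mathcal C_x$ with the groupoid of Higgs fields on the disc with invariant $a$. They are regular by Proposition \ref{fibers}, and (J1) applies.

Let $n_x=1$. Conjugating by an element of the affine Weyl group of $H$, we may replace $I'$ by the standard Iwahori subgroup of $H(R[[t]])$. This replaces $\kappa_x$ by $w\kappa_x$, for some $w$ in the Weyl group of $H$. We must then classify the elements $\phi\in(\mathrm{Lie}\,H)(R[[t]])$ with invariant $a$, together with a Borel subalgebra of $\mathrm{Lie}\,H$ that contains $\phi(0)$ with Cartan part $w\kappa_x$.

By Proposition \ref{fibers}, such a $\phi$ is regular in $\gd$, and hence in $\mathrm{Lie}\,H$. The map from the Chevalley base of $H$ to $\mathfrak c$ is \'etale at the image of $\kappa_0$. So $a$ has a unique lift $a_H$ through that point, and $a_H$ is the $H$-invariant of $\phi$. By the same uniqueness, $a_H(0)$ is the image of $w\kappa_x$. By (J1) for $H$, regular elements with invariant $a_H$ exist and are all conjugate. By (J2), each has exactly one Borel subalgebra of the required kind.

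Finally, $\phi-\kappa_0$ is topologically nilpotent and commutes with $\kappa_0$. As in Lemma \ref{standard}, the centralizer of $\phi$ in $\Gd(R[[t]])$ therefore fixes $\kappa_0$, and so lies in $H(R[[t]])$. By (J1) this centralizer is $\Jd_a(R[[t]])$.
\end{proof}

\subsection{Wild Case}\label{wild}
Let $n_x\ge2$. The leading coefficient of a connection with exponent $\lambda_x$ is regular semisimple, so the level structure is determined by $\lambda_x$. The operator $\ad\lambda_{x,n_x-1}$ is invertible on the sum of the root spaces. The usual successive approximation therefore brings the connection to the form $d+\eta$, where $\eta$ is $\td$-valued with polar part $\lambda_x$. It also shows that the gauge transformations between such forms lie in $\Td(R[[z]])$.

Cartier descent and Hensel's lemma give the exact sequence
\[
1\to\Td(R[[t]])\to\Td(R[[z]])\xrightarrow{\ d\log\ }\td\otimes R[[z]]\,dz\xrightarrow{\ \psi\ }\td\otimes R[[t]]\,dt\to0.
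\]
So the isomorphism classes of connections with exponent $\lambda_x$ correspond, by their $p$-curvatures, to the $\td$-valued forms on the disc in $X'$ with polar part $\kappa_x$. Exactly one of these has invariant $a$, because $\td\to\mathfrak c$ is \'etale at regular points. The automorphism group is $\Td(R[[t]])=\Jd_a(R[[t]])$. Together with Proposition \ref{tame}, this proves the following theorem.

\begin{thm}\label{local}
For every $x\in X$, the groupoid $\mathcal C_x$ is nonempty and connected. The natural map from $\Jd_a(R[[t]])$ to the automorphism group of any object is bijective.
\end{thm}

Indeed, over $R((t))$ the identifications above are the canonical identification of $\Jd_a$ with the centralizer of the $p$-curvature. They therefore agree with the natural map.

\section{Ramified Geometric Langlands Correspondence}\label{glob}

\subsection{The Stack of Connections}
For $GL_n$, the gluing method of the next proof was used in \cite{Sh24}.

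\begin{thm}\label{torsor}
The stack $\Loc^0$ is a $\Pd$-torsor over $S$. In particular it is smooth and proper over $S$. The components of its fibers are distinguished by the topological type of the underlying bundle.
\end{thm}

\begin{proof}
Let $(a,\lambda)\in S(R)$, with $R$ as in \S\ref{loc}. Choose an affine open $V\subset X'\setminus D'$ on which $a$ is regular. \'Etale locally on $V_R$, a section of $Y$ identifies connections of invariant $a$ with $\Td$-connections of $p$-curvature $\theta$. By the Cartier sequence, these form a gerbe banded by the torus $\Jd_a$. The same holds over the punctured disc at each point outside $V$.

The group $H^2(V_R,\Jd_a)$ vanishes. Indeed, it is killed by $|W|$ because $\Jd_a$ splits on the cameral cover, and its $|W|$-torsion is a quotient of $H^2(V_R,\Jd_a[|W|])=0$. Also $H^1(R((t)),\Jd_a)=0$, since $k((t))$ is a $C_1$ field.

Thus over $V_R$ and over the punctured discs there are connections with the given invariants, and the $\Jd_a$-torsors act on them simply transitively. By Theorem \ref{local}, the same is true over the discs. By Beauville--Laszlo gluing, the fiber of $\Loc^0(R)$ over $(a,\lambda)$ is nonempty, and $\Pd_a(R)$ acts on it simply transitively.

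All our stacks are locally of finite type over $k$. It follows that $\Pd\times_S\Loc^0\to\Loc^0\times_S\Loc^0$ is an isomorphism. Since $\Pd$ is smooth, it also follows that $\Loc^0\to S$ is smooth and surjective. The action of $Q\in\Pd$ changes the topological type by $p$ times that of $Q$. As $p$ is invertible on $\pi_1(\Gd)$, Proposition \ref{fibers} gives the last assertion.
\end{proof}

\subsection{The Multiplicative Gerbe}\label{mult}
In \S\S\ref{mult}--\ref{gen} we work over $K=k(S)$, unless we say otherwise. Here $\kappa$ identifies $J|_{D'}$ with $T$. Let $\widetilde P$ be the stack of $J$-torsors trivialized along $D'$. It is an extension of $P$ by $T_{D'}$, and it acts simply transitively on $\widetilde\cM$. For $y\in Y^\circ$, the torsor $\AJ_\mu(y)$ is trivialized away from $\pi(y)$. So $\AJ_\mu$ lifts to a map $Y^\circ\to\widetilde P$.

\begin{lem}\label{forms}
There is a one-form $\vartheta_P$ on $\widetilde P$ such that the action pulls $\vartheta$ back to $\vartheta_P+\vartheta$ on $\widetilde P\times\widetilde\cM$. The group law pulls $\vartheta_P$ back to $\mathrm{pr}_1^*\vartheta_P+\mathrm{pr}_2^*\vartheta_P$. Moreover $\vartheta_P|_{T_{D'}}=\omega_\kappa$ and $\AJ_\mu^*\vartheta_P=\theta_\mu$.
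\end{lem}

\begin{proof}
We spread out over a dense open subset of $S$, and evaluate on a $k[\epsilon]$-point $(Q,E,\phi)$ of $\widetilde P\times_S\widetilde\cM$. A dot denotes the derivative in $\epsilon$. Trivialize $Q$ and $E$ on an affine open $V\subset X'\setminus D'$ on which $a$ is regular. Trivialize them also on the discs at the points $v\notin V$, compatibly with the level structures. Let $u_v$ and $g_v$ be the transition functions of $Q$ and $E$. By Serre duality,
\[
\vartheta=\sum_v\Res_v\langle\phi,\dot g_vg_v^{-1}\rangle.
\]
Twisting by $Q$ replaces $g_v$ by $\iota_vg_v$, where $\iota_v$ is the image of $u_v$ in the centralizer of $\phi$. Since $\iota_v$ fixes $\phi$, this adds $\sum_v\Res_v\langle\phi,\dot\iota_v\iota_v^{-1}\rangle$ to $\vartheta$.

On a tame cover of the punctured disc, we can write $\phi=\Ad(f)\theta$ and $\iota_v=fu_vf^{-1}$, with $u_v$ regarded as $T$-valued. Then
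\[
\dot\iota_v\iota_v^{-1}=(1-\Ad\,\iota_v)(\dot ff^{-1})+\Ad(f)(\dot u_vu_v^{-1}).
\]
The first term pairs to zero with $\phi$. So the added quantity is
\[
\vartheta_P=\sum_v\Res_v\langle\theta,\dot u_vu_v^{-1}\rangle.
\]
It depends only on the $k[\epsilon]$-point of $\widetilde P$, so it descends to a one-form on $\widetilde P$, and it is additive in $Q$. For $Q\in T_{D'}$, the functions $u_v$ are regular and we get $\omega_\kappa$. For $Q=\AJ_\mu(y)$, the only transition function is $(t-t(y))^{-\mu}$, and the residue is $\theta_\mu(\dot y)$.
\end{proof}

By the lemma, $\cG(\vartheta_P)$ is a commutative group stack, an extension of $\widetilde P$ by $B\Gm$. It is split over $T_{D'}$ by $d+\omega_\lambda$, and therefore descends to an extension $\cG_P$ of $P$ by $B\Gm$. It has the following properties.
\begin{enumerate}
\item[(G1)] The action $P\times\cM\to\cM$ pulls $\cG_\cM$ back to $\cG_P\boxtimes\cG_\cM$.
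\item[(G2)] On $Y^\circ$ we have $\AJ_\mu^*\cG_P\cong\cG(\theta_\mu)$, compatibly with addition of $\mu$.
\item[(G3)] The extension $\cG_P^{\otimes p}$ is canonically trivial, compatibly with (G2).
\end{enumerate}
For (G3), note that the $p$-th tensor power of $d+\omega_\lambda$ is the trivial connection.

\begin{lem}\label{spl}
The stack $\Spl$ of multiplicative sections of $\cG_P$ is a $\Pd$-torsor.
\end{lem}

\begin{proof}
The stack $P^\vee\cong\Pd$ acts simply transitively, so we only need a section locally in the fppf topology. By (G3), the class of $\cG_P$ in $\mathrm{Ext}^2(P,\Gm)$ is killed by $p$. Multiplication by $p$ on $P$ is surjective, with kernel the finite group scheme $\underline P[p]$. So the class comes from $\mathrm{Ext}^1(\underline P[p],\Gm)$. Every extension of a finite commutative group scheme by $\Gm$ splits fppf locally \cite[VIII, 3.3.1]{SGA7}.
\end{proof}

The \emph{Hecke translation} $t_\mu:Y^\circ\times_S\cM\to\cM$ modifies a Higgs bundle at $\pi(y)$ by the cocharacter $\mu$ of its centralizer; that is, it twists by $\AJ_\mu(y)$. It is defined over all of $S$, and lifts equivariantly to $\widetilde\cM$. The identity $t_\mu^*\vartheta=\vartheta+\theta_\mu$ holds over $K$ by Lemma \ref{forms}, and hence over $S$. It gives an equivalence
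\begin{equation}\label{hecke}
t_\mu^*\cG_\cM\cong\cG_\cM\otimes\cG(\theta_\mu)\qquad\text{on }Y^\circ\times_S\cM.
\end{equation}

\subsection{Base Points and Eigenlines}
The adjoint group $G_{\ad}$ has a Kostant section $s_{\ad}:S\to\cM_{\ad}$. Its underlying bundle is $\check\rho(L)$, where $\check\rho$ is half the sum of the positive coroots of $G$. The gerbe $\cG_\cM$ is the pullback of the corresponding gerbe $\cG_{\cM_{\ad}}$. Put $\mathcal B=s_{\ad}^*\cG_{\cM_{\ad}}$, a gerbe on $S$.

\begin{lem}\label{points}
\leavevmode
\begin{enumerate}
\item The gerbe $\mathcal B$ is trivial on each fiber $\cA_\lambda^0$.
\item There is a point $s\in\cM(K)$ with $s^*\cG_\cM\cong\mathcal B_K$.
\item There is a point $\check s\in\Higgs_{\Gd}(K)$ whose canonical $\Td$-reduction $b$ over $Y^\circ$ has finite order. It is trivial if $\Gd$ is adjoint.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\cA^0_\lambda$, both the bundle of the Kostant section and the restriction of its Higgs field to $D'$ are constant. By (J2), so is the Borel reduction. Thus $s_{\ad}$ lifts to a single cotangent fiber of the stack of bundles with $U$-level structure. The Liouville form vanishes there.

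(2) If $\deg L$ is even, then $L$ is a square, and $s_{\ad}$ lifts to $G$. Otherwise choose $x'\in D'$. The leading coefficient of $\kappa_x$ gives a $K$-point $y$ of $Y$ above $x'$. Put $Q=\AJ_{\check\rho}(y)\in P_{\ad}(K)$. The obstruction to lifting $s_{\ad}+pQ$ to $G$ lies in $H^2(X'_K,Z(G))$. It is the image of $c_1(L(px'))\otimes\check\rho$. It vanishes, because $L(px')$ is a square and $2\check\rho\in X_*(T)$. Let $s$ be a lift. By (G1) and (G3) for $G_{\ad}$, translation by $pQ$ does not change the pullback of the gerbe.

(3) Apply the same construction to $\Gd$, with $Q=0$ if $\Gd$ is adjoint. The torsor $Q$ is trivial away from $D'$. Over $Y^\circ$, the Kostant Higgs bundle is isomorphic to $(\rho(L),\theta)$. Any root applied to $\theta$ trivializes $L$ on $Y^\circ$. So $b$ becomes trivial in the adjoint torus, which proves the claim.
\end{proof}

We extend $b$ to $Y^\circ$ over $S$. Pull the universal connection back to $(Y^\circ\times_{X'}X)\times_S\Loc^0$. The frames in which $\psi=\theta$ form a horizontal $\Td$-reduction. Twist it by $F^*b^{-1}$. Each $\mu\in X^*(\Td)$ then gives a line bundle with a connection along $X$, of $p$-curvature $\theta_\mu$. Its pullback to the stack whose Frobenius twist is $Y^\circ\times_S\Loc^0$ has a flat connection with the same $p$-curvature. So we obtain a section
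\[
\cW_\mu\quad\text{of }\cG(\theta_\mu)\text{ over }Y^\circ\times_S\Loc^0.
\]
We call $\cW_\mu$ the \emph{$\mu$-eigenline} of the $p$-curvature. The normalization by $b$ is the analogue of the choice of a theta characteristic in \cite{CZ17}. The eigenlines are additive in $\mu$. For $Q\in\Pd$, $\mathcal E\in\Loc^0$ and $w\in W$, they satisfy
\begin{equation}\label{wilson}
\cW_\mu(Q\cdot\mathcal E)\cong\jd(Q)_\mu\otimes\cW_\mu(\mathcal E),\qquad w^*\cW_{w\mu}\cong\cW_\mu.
\end{equation}
The second isomorphism is given by a representative of $w$ in the normalizer of $\Td$.

\begin{lem}\label{norm}
Over $K$ there is a morphism $N:\Loc^0\to\Pd$ with $N(Q\cdot\mathcal E)=pQ+N(\mathcal E)$, such that $\jd(N(\mathcal E))_\mu\cong\cW_\mu(\mathcal E)^{\otimes p}$ on $Y^\circ$. Here $\cG(\theta_\mu)^{\otimes p}$ carries its canonical trivialization.
\end{lem}

\begin{proof}
Over $K$ the $p$-curvature is regular everywhere. Along $D$ this holds because $\kappa$ is regular, and elsewhere by Lemma \ref{descent} and Proposition \ref{fibers}. So the isomorphisms from $F^*\check s$ to $(E,\psi)$ form a torsor under $F^*\Jd$.

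The $p$-th power of a function on $Y\times_{X'}X$ is a function on $Y$. By (J3), taking $p$-th powers therefore defines a homomorphism $F_*F^*\Jd\to\Jd$. Let $N(\mathcal E)$ be the pushout of our torsor along it. The action of $Q$ twists the torsor by $F^*Q$, and so adds $pQ$ to $N(\mathcal E)$.

On $Y^\circ$, the transition functions of $\jd(N(\mathcal E))_\mu$ are the $p$-th powers of those of $\cW_\mu(\mathcal E)$. The $p$-th power of any local frame of $\cW_\mu(\mathcal E)$ is horizontal. This gives the required isomorphism.
\end{proof}

\subsection{Duality over the Generic Point}\label{gen}

\begin{prop}\label{generic}
There is an isomorphism of $\Pd$-torsors $f:\Loc^0_K\to\Spl$ such that $\AJ_\mu^*f(\mathcal E)\cong\cW_\mu(\mathcal E)$ on $Y^\circ\times\Loc^0_K$, for all $\mu$.
\end{prop}

\begin{proof}
Let $\Xi$ be the $\Pd$-torsor of equivariant maps $\Loc^0_K\to\Spl$. For $f\in\Xi$, both $\AJ_\mu^*f(\mathcal E)$ and $\cW_\mu(\mathcal E)$ are sections of $\cG(\theta_\mu)$, by (G2). Their quotient is a line bundle, additive in $\mu$. By Theorem \ref{CZ} and \eqref{wilson}, the two sections transform in the same way when $\Pd$ acts on $\mathcal E$. So the quotients descend to a $\Td$-bundle $\xi(f)$ on $Y^\circ$, and
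\[
\xi(Q\cdot f)\cong\jd(Q)\otimes\xi(f).
\]
We must find $f\in\Xi(K)$ for which $\xi(f)$ is trivial. To do so we construct two maps from $\Xi$ to $\Pd$.

\emph{A map of degree $p$.} By (G3), $f(\mathcal E)^{\otimes p}$ is a point of $P^\vee\cong\Pd$. The difference $f(\mathcal E)^{\otimes p}-N(\mathcal E)$ is invariant under the action of $\Pd$ on $\mathcal E$. It thus defines a morphism $e_1:\Xi\to\Pd$. By Lemma \ref{norm},
\[
e_1(Q\cdot f)=pQ+e_1(f),\qquad\jd(e_1(f))|_{Y^\circ}\cong\xi(f)^{\otimes p}.
\]

\emph{A map of degree $|W|$.} Consider the extensions of $\xi$ to a $\Pd$-equivariant map $\bar\xi:\Xi\to\Bun_{\Td}(Y)$. Over the separable closure of $K$, such an extension amounts to an extension of one bundle $\xi(f)$ from $Y^\circ$ to the smooth curve $Y$. So the extensions have no automorphisms, and they form a torsor under the group of $X_*(\Td)$-valued divisors on $Y\setminus Y^\circ$. This group is a permutation module for the Galois group of $K$, so its first cohomology vanishes. Hence there is an extension $\bar\xi$ over $K$. Put $e_2=\Nm\circ\bar\xi$. By (J3),
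\[
e_2(Q\cdot f)=|W|Q+e_2(f),\qquad\jd(e_2(f))|_{Y^\circ}\cong\bigotimes_{w\in W}w\,\xi(f).
\]

Choose integers $m_1,m_2$ with $m_1p+m_2|W|=1$. Then $m_1e_1+m_2e_2:\Xi\to\Pd$ is a morphism of torsors, and hence an isomorphism. Let $f\in\Xi(K)$ be the preimage of zero.

We have $\AJ_{w\mu}(wy)=\AJ_\mu(y)$. Together with \eqref{wilson}, this shows that $w\,\xi(f)$ and $\xi(f)$ become isomorphic on $Y^\circ\times\Loc^0_K$. By Theorem \ref{torsor}, the components of $\Loc_K^0$ are smooth, proper and geometrically connected. So the two bundles are already isomorphic on $Y^\circ$. Therefore
\[
\xi(f)=\xi(f)^{\otimes(m_1p+m_2|W|)}\cong\jd\bigl(m_1e_1(f)+m_2e_2(f)\bigr)|_{Y^\circ}
\]
is trivial.
\end{proof}

\subsection{The Correspondence}
We now return to the whole of $S$.

\begin{thm}\label{main}
For every $\lambda\in\Lambda$, there is a section $\cK_\lambda$ of $\cG_\cM$ over $\cM_\lambda\times_{\cA^0_\lambda}\Loc^0_\lambda$ with the following properties.
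\begin{enumerate}
\item The functor $\Phi_\lambda(\mathcal F)=R\,\mathrm{pr}_{1*}(\cK_\lambda\otimes\mathrm{pr}_2^*\mathcal F)$ is an equivalence
\[
\mathbf D^b(\QCoh(\Loc^0_\lambda))\xrightarrow{\ \sim\ }\mathbf D^b(\Dmod(\Bun_B)^0).
\]
\item For every $\mu\in X_*(T)$, we have $t_\mu^*\cK_\lambda\cong\cK_\lambda\otimes\cW_\mu$ under \eqref{hecke}. Consequently
\[
t_\mu^*\Phi_\lambda(\mathcal F)\cong\Phi_{\lambda,Y^\circ}(\cW_\mu\otimes\mathcal F),
\]
where $\Phi_{\lambda,Y^\circ}$ is the same transform after base change to $Y^\circ$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the kernel over $K$.} The point $s$ of Lemma \ref{points} identifies $\cM_K$ with $P$. By (G1), it identifies $\cG_\cM\otimes\mathcal B^{-1}$ with $\cG_P$. With $f$ as in Proposition \ref{generic}, put
\[
\cK(m,\mathcal E)=f(\mathcal E)(m-s).
\]
This is a section of $\cG_\cM\otimes\mathcal B^{-1}$ over $\cM_K\times\Loc^0_K$. Since $f(\mathcal E)$ is multiplicative, the proposition gives $t_\mu^*\cK\cong\cK\otimes\cW_\mu$ over $K$.

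\emph{Step 2: extension to $S$.} The stack $\cM\times_S\Loc^0$ is smooth over $k$. We extend $\cK$ to a coherent twisted sheaf on it and take the double dual. The result is reflexive of rank one, and hence invertible. We still call it $\cK$.

The line bundle $t_\mu^*\cK\otimes(\cK\otimes\cW_\mu)^{-1}$ on $Y^\circ\times_S\cM\times_S\Loc^0$ is trivial over $K$. So it is given by a divisor that does not dominate $S$. Each connected component of this stack is smooth over $S$, with geometrically irreducible fibers, by Proposition \ref{fibers} and Theorem \ref{torsor}. On each component the divisor is therefore pulled back from $S$. By Lemma \ref{base}, $\mathrm{Pic}(S)=0$. Hence $t_\mu^*\cK\cong\cK\otimes\cW_\mu$ over all of $S$.

\emph{Step 3: the kernel is locally a Poincar\'e bundle.} Write $\cM=\coprod_d\cM^d$ and $\Loc^0=\coprod_e\Loc^e$, according to topological type. The group $Z(\Gd)$ acts on sheaves on $\Loc^0$. The group $Z(G)$ acts on twisted sheaves on $\cM$, since the gerbe comes from $\cM_{\ad}$. Both groups have order prime to $p$, so the categories decompose according to their characters.

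Over $K$, the duality $P^\vee\cong\Pd$ pairs $\pi_0(\Pd)$ perfectly with $Z(G)$, and $\pi_0(P)$ perfectly with $Z(\Gd)$. It also identifies $\underline\Pd$ with the dual of $\underline P$. It follows that on $\cM^d\times\Loc^e$ the kernel has a weight $\zeta(e)$ under $Z(G)$ and a weight $\check\zeta(d)$ under $Z(\Gd)$, where $\zeta$ and $\check\zeta$ are bijections onto the character groups. Weights are locally constant, so this remains true over $S$.

Fix $d$ and $e$. Pass to a connected \'etale $S$-scheme over which $\cM^d$ and $\Loc^e$ have sections $m_0$ and $\mathcal E_0$. The line bundle
\[
\mathcal P=\cK\otimes\cK(-,\mathcal E_0)^{-1}\otimes\cK(m_0,-)^{-1}\otimes\cK(m_0,\mathcal E_0)
\]
is untwisted and has trivial weights. So it descends to $\underline P\times\underline\Pd$, and it is rigidified along both zero sections. It therefore defines a homomorphism from $\underline\Pd$ to the dual abelian scheme of $\underline P$.

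Over the generic point, the equivariance of $f$ shows that this is the isomorphism given by Theorem \ref{CZ}. Over a connected normal base, homomorphisms of abelian schemes extend uniquely from the generic point \cite[I.2.7]{FC}. Applying this to the inverse, we see that our homomorphism is an isomorphism everywhere. Thus $\mathcal P$ is the Poincar\'e bundle.

\emph{Step 4: specialization.} Restrict to $\cA^0_\lambda$, and trivialize $\mathcal B$ there by Lemma \ref{points}. This turns $\cK$ into a section $\cK_\lambda$ of $\cG_\cM$. Statement (2) follows from Step 2, base change and the projection formula.

The functor $\Phi_\lambda$ is a direct sum, over the pairs $(d,e)$, of functors
\[
\mathbf D^b(\QCoh(\Loc^e_\lambda))_{-\check\zeta(d)}\longrightarrow\mathbf D^b(\QCoh(\cM^d_\lambda,\cG_\cM))_{\zeta(e)},
\]
where the subscripts denote weights. Since $\zeta$ and $\check\zeta$ are bijections, each summand of the source and of the target occurs exactly once.

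By Step 3, \'etale locally on $\cA^0_\lambda$ each of these functors is the Fourier--Mukai transform for dual abelian schemes, up to tensoring on both sides with twisted line bundles. That transform is an equivalence \cite[Theorem 1.1]{Mu}. The right adjoint of $\Phi_\lambda$ is again an integral transform between smooth proper tame stacks over $\cA^0_\lambda$. So the unit and counit of the adjunction commute with \'etale base change, and they are isomorphisms. This proves (1).
\end{proof}

Applying $\Phi_\lambda$ to a point gives the automorphic object attached to a ramified connection.

\begin{cor}
Let $\mathcal E\in\Loc^0_\lambda(k)$ have $p$-curvature invariant $a$. There is an object $\mathrm{Aut}_{\mathcal E}$ of $\Dmod(\Bun_B)^0$ that is a twisted line bundle on the Hitchin fiber over $a$, and that satisfies
\[
t_\mu^*\mathrm{Aut}_{\mathcal E}\cong\cW_\mu(\mathcal E)\boxtimes\mathrm{Aut}_{\mathcal E}\qquad\text{for all }\mu\in X_*(T).
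\]
\end{cor}

\begin{proof}
Take $\mathrm{Aut}_{\mathcal E}=\cK_\lambda(-,\mathcal E)$ and apply Theorem \ref{main}(2).
\end{proof}

\begin{thebibliography}{dCHZ}
\bibitem[Ba]{Ba} M. Barz, \emph{Logarithmic de Rham stacks and non-abelian Hodge theory}, preprint, 2025.
\bibitem[BB]{BB} R. Bezrukavnikov and A. Braverman, \emph{Geometric Langlands correspondence for $\mathcal D$-modules in prime characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. 3 (2007), 153--179.
\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.
\bibitem[Bo]{Bo} P. Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups 16 (2011), 27--50.
\bibitem[CZ15]{CZ15} T.-H. Chen and X. Zhu, \emph{Non-abelian Hodge theory for algebraic curves in characteristic $p$}, Geom. Funct. Anal. 25 (2015), 1706--1733.
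\bibitem[CZ17]{CZ17} T.-H. Chen and X. Zhu, \emph{Geometric Langlands in prime characteristic}, Compos. Math. 153 (2017), 395--452; arXiv:1403.3981.
\bibitem[dCHZ]{dCHZ} M. A. de Cataldo, A. Fernandez Herrero and S. Zhang, \emph{Logarithmic non-abelian Hodge theory for curves in prime characteristic}, preprint, 2025.
\bibitem[DG]{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002), 109--153.
\bibitem[DP]{DP} R. Donagi and T. Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. 189 (2012), 653--735.
\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[Fr]{Fr} E. Frenkel, \emph{Ramifications of the geometric Langlands program}, in: Representation theory and complex analysis, Lecture Notes in Math. 1931, Springer, 2008.
\bibitem[Gr]{Gr} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. 23 (2016), 989--1047.
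\bibitem[Li]{Li} M. Li, \emph{The Poincar\'e line bundle and autoduality of Hitchin fibers}, arXiv:2005.01396.
\bibitem[LS]{LS} M. Li and H. Sun, \emph{Tame parahoric nonabelian Hodge correspondence in positive characteristic over algebraic curves}, arXiv:2109.00850.
\bibitem[Mu]{Mu} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987), 515--550.
\bibitem[Ne]{Ne} T. Nevins, \emph{Mirabolic Langlands duality and the quantum Calogero--Moser system}, Transform. Groups 14 (2009), 931--983.
\bibitem[Ng\^o]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.
\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.
\bibitem[Sh24]{Sh24} S. Shen, \emph{Tamely ramified geometric Langlands correspondence in positive characteristic}, Int. Math. Res. Not. (2024); arXiv:1810.12491.
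\bibitem[Sh26]{Sh26} S. Shen, \emph{Non-abelian Hodge correspondence for semistable parabolic connections on curves in positive characteristic}, arXiv:2611.18317.
\bibitem[Tr]{Tr} R. Travkin, \emph{Quantum geometric Langlands correspondence in positive characteristic: the $GL_N$ case}, Duke Math. J. 165 (2016), 1283--1361.
\bibitem[WWW]{WWW} B. Wang, X. Wen and Y. Wen, \emph{Springer correspondence and mirror symmetries for parabolic Hitchin systems}, arXiv:2403.07552.
\bibitem[Wi]{Wi} E. Witten, \emph{Gauge theory and wild ramification}, Anal. Appl. 6 (2008), 429--501.
\end{thebibliography}
\end{document}
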